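# Exact values and bounded error terms for three generalized Ramsey numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joos and Mubayi determined $r(K_{n,n},C_4,3)$, $r(K_n,K_4,5)$ and $r(K_n,C_4,3)$ up to an error $O(n^{1-\delta})$, and asked whether the errors are bounded. We prove that they are, with explicit constants. We also determine each function exactly for all large $n$ in an explicit residue class.

## 1. Introduction

Let $r(G,H,q)$ be the least number of colors in an edge-coloring of $G$ in which every copy of $H$ receives at least $q$ colors. For a small constant $\delta>0$, it is known that

$$
\begin{aligned}
2n/3&\le r(K_{n,n},C_4,3)\le 2n/3+O(n^{1-\delta}),\\
5(n-1)/6&\le r(K_n,K_4,5)\le 5n/6+O(n^{1-\delta}),\\
(n-1)/2&\le r(K_n,C_4,3)\le n/2+O(n^{1-\delta}).
\end{aligned}
$$

The first lower bound is due to Axenovich, Füredi and Mubayi [1], and the second to Erdős and Gyárfás [7]. The other bounds are in Joos and Mubayi [8]. The asymptotic formula for $r(K_n,K_4,5)$ was first proved by Bennett, Cushman, Dudek and Prałat [4]. Later work streamlined the method [9] and extended it to other graphs [2, 3, 11], but to my knowledge these error terms have not been improved.

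**Theorem 1.** The following hold for all sufficiently large $n$.

**(a)** $\lfloor 2n/3\rfloor+1\le r(K_{n,n},C_4,3)\le\lfloor 2n/3\rfloor+9$, and
$$r(K_{n,n},C_4,3)=\frac{2n}{3}+1\qquad\text{if } n\equiv3\pmod{12}.$$

**(b)** $\lfloor 5n/6\rfloor+1\le r(K_n,K_4,5)\le\lfloor 5n/6\rfloor+6$, and
$$r(K_n,K_4,5)=\frac{5n+7}{6}\qquad\text{if } n\equiv1\pmod 6.$$

**(c)** $\lfloor n/2\rfloor\le r(K_n,C_4,3)\le\lfloor n/2\rfloor+2$, and
$$r(K_n,C_4,3)=3t+1\qquad\text{if } n\in\{6t+1,6t+2,6t+3\}.$$

This settles the two conjectures and the problem that conclude [8]. All three errors are $O(1)$, and $r(K_n,C_4,3)=(n-1)/2$ for every large $n\equiv3\pmod 6$. The remaining conjectured statement, that $r(K_{n,n},C_4,3)=2n/3$ infinitely often, is false by a simple count. It becomes true with $2n/3+1$. We do not determine the exact values in the other residue classes.

We use the colored stars and triangles of [4, 8], but arrange them in exact designs modelled on Kirkman frames [13]. Section 4 constructs suitable designs of prime order. It builds on the cyclotomic method of Wilson [14] and Lamken–Wilson [10], with Weil's bound used as in [5]. Sections 5 and 6 extend this to all large admissible orders, following the general plan of Wilson's existence theory [15].

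Besides Dirichlet's theorem and the Lovász local lemma, we use three known results.

**Theorem A** (Weil; see [12, Theorem 5.41]). Let $\eta$ be a multiplicative character of $\mathbb F_q$ of order $m>1$. If $f\in\mathbb F_q[t]$ is not a constant times an $m$th power, then $|\sum_t\eta(f(t))|\le(\deg f)\sqrt q$.

**Theorem B** (Lamken–Wilson [10], one-color case). Let $\mathcal G$ be a finite family of nonempty graphs. Let $d_1$ be the gcd of all their vertex degrees, and let $d_2=\gcd\{2|E(G)|:G\in\mathcal G\}$. For all large $N$ with $d_1\mid N-1$ and $d_2\mid N(N-1)$, the edges of $K_N$ decompose into copies of members of $\mathcal G$.

A Steiner system $S(2,K,N)$ is a family of $K$-subsets (*lines*) of an $N$-set covering every pair exactly once. A *Pasch configuration* consists of four lines meeting pairwise in six distinct points.

**Theorem C** (a special case of Delcourt–Postle [6, Theorem 1.6]). For every $K\ge3$ and all large $N\equiv1\pmod{K(K-1)}$, there is an $S(2,K,N)$ with no Pasch configuration.

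Theorems B and C are used only in Section 6. Sections 2–4 alone give the exact formulas for infinitely many $n$.

## 2. Lower bounds

A *cherry* is a monochromatic path with two edges. Its middle vertex is its *apex*, and the pair of its ends is its *base*. Throughout this section, $r$ is the number of available colors.

**(a)** Every color class is a star forest. Suppose there are $s$ stars in total, with $k_1,\dots,k_s\ge1$ edges. Then $\sum k_i=n^2$ and $n^2+s\le 2nr$. No two cherries have the same base, so
$$n(n-1)\ge\sum\binom{k_i}{2}\ge\sum(2k_i-3)=2n^2-3s.$$
Thus $s\ge(n^2+n)/3$ and $r\ge(4n+1)/6>2n/3$.

**(b)** We refine the count of [7], and may assume $r<n-1$. Every nontrivial monochromatic component is a single edge or a cherry. Since no $K_4$ has two repeated colors, the following hold:

- the base of a cherry is a single-edge component;
- different cherries have different bases;
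- the color of the base is missing at the apex.

Let there be $s$ single-edge components and $b$ cherries, and let $z$ count the pairs $(v,\alpha)$ with color $\alpha$ missing at $v$. Then $s\ge b$, $s+2b=\binom n2$, and
$$rn=2s+3b+z=\frac53\binom n2+\frac{s-b}{3}+z.$$
As $r<n-1$, every vertex is an apex, so $z\ge n$. Hence $r\ge(5n+1)/6$.

Suppose equality holds, with $n=6N+1$ and $r=5N+1$. Then $s=b$ and each vertex misses exactly one color. So each vertex is the apex of exactly $N$ cherries, and their bases all have its missing color.

If a color $\alpha$ is missed by $z_\alpha$ vertices and has $b_\alpha$ cherries, it therefore has exactly $Nz_\alpha$ single edges. Counting vertices gives
$$6N+1=(2N+1)z_\alpha+3b_\alpha.$$
Thus $z_\alpha\le2$ and $(2N+1)z_\alpha\equiv1\pmod3$, so $z_\alpha$ does not depend on $\alpha$. Then $\sum z_\alpha=n$ gives $5N+1\mid6N+1$, which is false. Therefore $r(K_{6N+1},K_4,5)\ge5N+2$.

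**(c)** Monochromatic components are stars or triangles. Each color thus has at most $n$ edges, and at most $n-1$ if $3\nmid n$. Hence $r\ge(n-1)/2$ always, and $r\ge3t+1$ for $n\ge6t+1$.

## 3. Frames and the upper bounds

### 3.1. Definitions

We treat three *types* of design simultaneously. Each type has vertex labels, color labels and a modulus $a$.

| Type | Vertex labels | Color labels | $a$ |
|---|---|---|---|
| T | $0,1$ | $c$ | 3 |
| S | $\mathsf L_i,\mathsf R_i\ (i\in\mathbb Z_3)$ | $c_1,c_2$ | 4 |
| C | $\mathbb Z_6$ | $c_0,c_1,c_2,j_0,j_1$ | 1 |

Let $X$ be a set of *points*. A *vertex* is a pair (point, vertex label), and a *color* is a pair (point, color label). Each is said to lie *over* its point. Colors labelled $j_0$ or $j_1$ are *secondary*, and all others are *principal*. For a vertex $w=(p,i)$ of type C, put $j(w)=(p,j_{i\bmod2})$.

A *block* is a tuple $(\alpha;w_1,w_2,\dots)$ consisting of a principal color and some vertices, all over distinct points. It colors edges as follows.

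- **Type T.** The block $(\alpha;w_1,w_2,w_3)$ gives the triangle $w_1w_2w_3$ color $\alpha$.
- **Type S.** In $(\alpha;w_1,w_2,w_3,w_4)$, the vertex $w_1$ has an $\mathsf L$-label and the others have $\mathsf R$-labels, or vice versa. The edges $w_1w_2,w_1w_3,w_1w_4$ get color $\alpha$.
- **Type C.** The block $(\alpha;w_1,w_2,w_3)$ gives $w_1w_2,w_1w_3$ color $\alpha$, and gives $w_2w_3$ color $j(w_1)$.

We say that $\alpha$ has *position* 0 and $w_r$ has position $r$. In type C, the color $j(w_1)$ has position 1.

A block *covers* each vertex–vertex or vertex–color pair, formed from its vertices and colors, whose members lie over different points. A *frame* of *order* $|X|$ is a set of blocks covering every vertex–vertex and vertex–color pair over different points exactly once.

The *edges* of a frame are those colored by its blocks. The *support* of an edge is the set of three points under its ends and its color. Different edges of one block have different supports.

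A *subframe* is a subset of the blocks that forms a frame on some $X'\subseteq X$. It contains every block having two points in $X'$.

**Lemma 2.** In a frame, all edges of color $\alpha$ at a vertex $x$ lie in one block. The edges of a walk colored $\beta,\alpha,\beta$, or of a closed walk colored $\alpha,\beta,\alpha,\beta$, lie either all in one block or in pairwise different blocks. Here $\alpha=\beta$ and repeated edges are allowed.

*Proof.* An $\alpha$-edge at $x$ lies in the block covering $\{x,\alpha\}$. Consequently, a block containing two consecutive edges of the walk contains all its vertices. The same is trivially true for two nonconsecutive edges. A block containing both ends of an edge contains that edge. ∎

An *obstruction* is one of the following.

- **(O2)** Two different edges with the same support.
- **(O3)** A walk $x_1x_2x_3x_4$ colored $\beta,\alpha,\beta$, where $x_1\ne x_4$ and $x_1,x_4,\alpha$ lie over one point.
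- **(O4)** An *alternating* 4-cycle, that is, one colored $\alpha,\beta,\alpha,\beta$ with $\alpha\ne\beta$.

No block contains an obstruction. By Lemma 2, the edges of an obstruction therefore lie in pairwise different blocks. A frame is *good* if it has no obstruction.

**Theorem 3.** For each type, good frames exist for all sufficiently large orders $N\equiv1\pmod a$.

### 3.2. Theorem 3 implies Theorem 1

Take a good frame of order $N$. In types T and C, add one new vertex $\infty$. For each point $p$, color the edges among the vertices over $p$ and $\infty$ as described below, and call these edges *inner at $p$*. We use the colors over $p$, together with new *global* colors $g_1,g_2$ shared by all points.

- **Type T.** Give the inner triangle the color over $p$.
- **Type S.** Give $\mathsf L_i\mathsf R_{i'}$ the color $g_1,c_1,c_2$ according as $i+i'\equiv0,1,2\pmod 3$.
- **Type C.** Use the following coloring of $K_7$.

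| Color | Edges | 4-sets spanned by two disjoint edges |
|---|---|---|
| $c_0$ | ∞4, ∞5, 23 | ∞234, ∞235 |
| $c_1$ | ∞0, 03, 25, 14 | ∞025, ∞014, 0235, 0134, 1245 |
| $c_2$ | ∞1, 12, 34, 05 | ∞134, ∞015, 1234, 0125, 0345 |
| $j_0$ | ∞3, 15 | ∞135 |
| $j_1$ | ∞2, 04 | ∞024 |
| $g_1$ | 02, 13, 45 | 0123, 0245, 1345 |
| $g_2$ | 24, 35, 01 | 2345, 0124, 0135 |

None of these three small colorings has an alternating 4-cycle. In type C this holds because the listed 4-sets are distinct.

We have now colored $K_{2N+1}$ with $N$ colors, $K_{3N,3N}$ with $2N+1$ colors, and $K_{6N+1}$ with $5N+2$ colors, respectively. Frame edges with a color over $p$ avoid $\infty$ and the vertices over $p$. So each nontrivial monochromatic component lies in one block or consists of inner edges at one point.

*There is no alternating 4-cycle.* Such a cycle must have an inner edge, and its edges cannot all be inner at one point.

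Suppose one of its colors is global. The two edges of that color avoid $\infty$ and are inner at different points. The other two edges then form an (O2).

Otherwise, let $\alpha$ be the color of an inner edge of the cycle, and let $\beta$ be the other color. Say they lie over $p$ and $p'$. If $p=p'$, then all four edges are inner at $p$, so $p\ne p'$.

- If the cycle is $\infty xyz$, then $x,z$ lie over $p,p'$ in some order. The edges $xy,yz$ are frame edges with the same support, giving an (O2).
- If the cycle avoids $\infty$, the other three edges are frame edges and form an (O3).

Each case contradicts goodness.

In types T and S, there is no monochromatic path with three edges, and no two cherries have the same base. So every 4-cycle has at least three colors.

In type C, the nontrivial components are single edges and cherries. The triangles spanned by different cherries are edge-disjoint. Moreover, each apex misses the color of its base: a vertex $w\neq\infty$ misses $j(w)$, and $\infty$ misses $g_1$.

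A $K_4$ with at most four colors would have two colors that each appear twice. It would contain two cherries, or a cherry and a monochromatic matching containing its base, or an alternating cycle. All three have been excluded.

Together with Section 2, this proves the exact formulas for $n\equiv3\pmod{12}$ in (a), $n\equiv1\pmod6$ in (b), and $n\equiv3\pmod6$ in (c). The remaining upper bounds follow by deleting vertices. ∎

The rest of the paper proves Theorem 3. Fix a type.

## 4. Good frames of prime order

In formulas over $\mathbb F_q$ in this section, a vertex or color stands for the point under it.

**Proposition 4.** For infinitely many primes $q$, there is a good frame $\mathcal W_q$ on $\mathbb F_q$ in which no edge $xy$ of color $\alpha$ satisfies $y-\alpha=3(x-\alpha)$.

### 4.1. The cyclotomic construction

**Lemma 5.** Fix $m\ge2$ and pairwise nonproportional, nonconstant polynomials $f_1,\dots,f_s$ in several variables, with integer coefficients and irreducible over $\mathbb Q$. The following holds for every large prime $q\equiv1\pmod m$. For every surjective homomorphism $\chi:\mathbb F_q^*\to\mathbb Z_m$ and all $b_1,\dots,b_s\in\mathbb Z_m$, some vector $z$ over $\mathbb F_q$ satisfies $f_i(z)\ne0$ and $\chi(f_i(z))=b_i$ for all $i$.

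*Proof.* Restrict the polynomials to a generic rational line. They become nonconstant polynomials in one variable with squarefree product, and this remains true modulo large primes. Expand the indicator of the required conditions in characters. If $0\le n_i<m$ are not all zero, then $\prod f_i^{n_i}$ is not a constant times an $m$th power. By Theorem A, the line contains $q/m^s+O(\sqrt q)$ solutions. ∎

A *template* is the list of labels of a block. An *occurrence* of an ordered pair of labels $(A,A')$ is a triple $(T,r,s)$ such that blocks with template $T$ cover a pair with label $A$ in position $r$ and label $A'$ in position $s$. Put $\mu=6$ in type T, and $\mu=4$ in types S and C.

**Lemma 6.** There are a finite list of templates and values $\gamma_T(r,s)\in\mathbb Z_\mu$ for $r\neq s$, satisfying $\gamma_T(s,r)=\gamma_T(r,s)+\mu/2$, with the following property. For each ordered pair of labels, not both color labels, $\gamma$ takes every value exactly once on the occurrences of that pair.

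*Proof.* In type T, take $(c;0,0,0)$ and three copies of $(c;0,1,1)$. In type S, take
$$(c_1;\mathsf L_i,\mathsf R_i,\mathsf R_i,\mathsf R_{i+1}),\qquad(c_2;\mathsf L_i,\mathsf R_{i+2},\mathsf R_{i+2},\mathsf R_{i+1})\qquad(i\in\mathbb Z_3),$$
and the six templates obtained by exchanging $\mathsf L$ and $\mathsf R$.

In both types, every relevant ordered pair has exactly $\mu$ occurrences. So $\gamma$ can be chosen separately for each unordered pair of labels. For a pair of equal labels, orient the $\mu/2$ unordered occurrences and give them the values $0,\dots,\mu/2-1$.

In type C, take the following templates for each $i\in\mathbb Z_6$, reading the index of $c_i$ modulo 3.

| Template | $\gamma(1,2)$ | $\gamma(1,3)$ | $\gamma(2,3)$ |
|---|---|---|---|
| $(c_i;i,i+2,i+5)$ | 0 | 0 | 0 |
| $(c_i;i,i+2,i+5)$ | 2 | 2 | 1 |
| $(c_i;i,i+1,i+1)$ | 1 | 3 | 0 |
| $(c_i;i,i+4,i+4)$ | 1 | 3 | 1 |

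Up to reversal, the pairs to check are as follows, where $b\in\mathbb Z_6$.

- The pairs $(b,b+2)$ and $(b,b+5)$ get $0,2$ from the first two rows. They get $1,3$ from reversed pairs in rows four and three, respectively.
- The pair $(b,b+3)$ gets all four values from positions $2,3$ of the first two rows. The pair $(b,b)$ gets them from the last two rows.
- The pair $(j_\epsilon,b)$ gets $0,2$ from the first two rows. It gets $1,3$ from row three or four, according to the parity of $b-\epsilon$.
- The pair $(c_t,b)$ has four occurrences, so the values $\gamma_T(0,s)$ can be chosen as required. ∎

Let $\ell=1$, or let $\ell>3$ be prime. Put $m=\mu\ell$, and let $q\equiv m+1\pmod{2m}$ be a large prime. Choose a surjective homomorphism
$$\chi=(\chi_0,\psi):\mathbb F_q^*\to\mathbb Z_\mu\times\mathbb Z_\ell.$$
Its kernel $H$ has odd order, so $\chi(-1)=(\mu/2,0)$.

For each template $T$ in the list and each $\kappa\in\mathbb Z_\ell$, introduce a *starter* $B=(T,\kappa)$, with its own variable $z_{B,r}$ for each position $r$. Suppose the variables are given values in $\mathbb F_q$ such that, for some constants $\theta_{rs}\in\mathbb Z_\ell$,
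$$\chi(z_{B,s}-z_{B,r})=(\gamma_T(r,s),\ \kappa+\theta_{rs})\qquad(r<s).\tag{1}$$
For every starter $B=(T,\kappa)$, every $t\in H$ and every $b\in\mathbb F_q$, take the block with template $T$ on the points $tz_{B,r}+b$.

These blocks form a frame. Indeed, by Lemma 6 and (1), the differences belonging to any relevant ordered pair of labels represent each coset of $H$ exactly once. Taking $\ell=1$ and applying Lemma 5, we obtain:

$$\text{frames, not necessarily good, exist for all large prime orders }q\equiv\mu+1\pmod{2\mu}.\tag{2}$$

To obtain a good frame, we take $\ell$ large and prescribe further values of $\psi$.

### 4.2. Some polynomials

A *ratio* with *pivot* $c$ is a rational function $(z_y-z_c)/(z_x-z_c)$, where $x,y,c$ are distinct positions of one starter. The function determines the starter and the ordered triple $(x,y,c)$.

An *arc* $e$ is an oriented edge of a starter, and $\bar e$ is its reverse. If $e$ goes from position $x$ to position $y$ and its color has position $c$, put
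$$u_e=z_x-z_c,\qquad v_e=z_y-z_c,\qquad\lambda_e=v_e/u_e.$$
The three variables of an arc determine it up to reversal. For arcs $e_i$ we write $u_i,v_i,\lambda_i$, and we define
$$P(e_1,e_2,e_3)=1-\lambda_3+\lambda_3\lambda_2-\lambda_3\lambda_2\lambda_1=\frac{u_1u_2(u_3-v_3)+(u_1-v_1)v_2v_3}{u_1u_2u_3}.\tag{3}$$

The *level* of a polynomial is the number of starters whose variables occur in it. An arc in a list is *lone* if no other arc of the list belongs to its starter.

**Lemma 7.** Let $P=P(e_1,e_2,e_3)$.

1. If $P$ is identically zero, then the type is C and all three arcs belong to one starter. Moreover, $e_2$ has a secondary color, $e_1$ starts at position 1, and $e_3$ ends at position 1.
2. If the arcs belong to three different starters, then the numerator in (3) is irreducible of level 3.
3. Suppose the arcs belong to exactly two starters. If $e_3=\bar e_1$, then $P=(1-\lambda_2)(1-\lambda_3)$. Otherwise $P$ has exactly one irreducible factor $f$ of level 2, with exponent one. From the starter of the lone arc, $f$ involves exactly the three variables of that arc, and it is linear in them. If $e_1=e_2$, then $f$ is quadratic in the variables of the other starter.

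*Proof.* (1) The identity $P=0$ says that
$$(1-\lambda_1)\cdot\lambda_2\cdot\frac{\lambda_3}{\lambda_3-1}=1.$$
The three factors are ratios. Their pivots are the tail of $e_1$, the color position of $e_2$, and the head of $e_3$.

By unique factorization, the numerators and denominators cancel cyclically. They are therefore differences on three distinct, pairwise intersecting pairs of positions in one starter. These pairs form a triangle or a star. For a triangle the product is $-1$. So they form a star, and the three pivots coincide. The only position holding both a color and a vertex is position 1 in type C.

(2), (3) Choose a lone arc $e_i$. Write the numerator in (3) as $DA+D'A'$, where $D,D'$ are the two differences contributed by $e_i$. Dividing by $\gcd(A,A')$, which is a product of differences, leaves a polynomial $f$. It is linear in the variables of $e_i$ and has coprime coefficients, so it is irreducible. With three different starters, $A$ and $A'$ are coprime. This proves (2).

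With two starters, $A/A'$ is, up to sign, a product of two ratios on the variable triples of the other two arcs. It can be constant only if those arcs are equal or reverse. For $i=1,2,3$, respectively, it equals
$$\frac{u_2(u_3-v_3)}{v_2v_3},\qquad\frac{u_1(u_3-v_3)}{(u_1-v_1)v_3},\qquad\frac{u_1u_2}{(u_1-v_1)v_2}.$$
Thus it is constant exactly when $i=2$ and $e_3=\bar e_1$, and then $P$ factors as stated. In every other case, $f$ has level 2, and none of the three variables of $e_i$ cancels. If $e_1=e_2$, then $A=u_1^2$ and $A'=(u_1-v_1)v_1$ are coprime, which gives the last assertion. ∎

### 4.3. Proof of Proposition 4

Let $\ell$ be a large prime. Consider the following rational functions:

- all ratios, and all differences of two distinct ratios;
- all functions $\lambda_e-3$;
- all $P(e,e',e'')$ that are not identically zero.

Let $\mathcal F$ consist of the irreducible factors of their numerators and denominators, one from each proportionality class. Each factor is homogeneous in the variables of each starter. Up to renaming starters, the number of these functions and factors is bounded independently of $\ell$. We normalize the level-1 factors in the same way for all starters, writing differences as $z_s-z_r$ with $r<s$.

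Now take $q$ large in terms of $\ell$, and fix $\chi$. By Lemma 5, we may prescribe $\chi$ arbitrarily on $\mathcal F$ and then find values of the variables that realize the prescription. None of the listed functions then vanishes. Our prescription will satisfy (1), so it gives a frame. Since $\lambda_e\ne3$, the last condition of the proposition holds.

**Step 1: there is no (O2).** Suppose two blocks share three points. Ratios are invariant under affine maps, and distinct ratios take distinct values. So the blocks have the same starter, and the shared points have the same positions in both. The two affine maps, and hence the two blocks, coincide.

**Step 2: there is no (O3).** Consider a walk $x_1x_2\cdots$ with colors $\alpha_1,\alpha_2,\dots$, where $\alpha_{i+2}=\alpha_i$. Suppose its $i$th edge is the image of an arc $e_i$ under an affine map with multiplier $t_i\in H$. Put
$$s_i=x_i-\alpha_i,\qquad\delta=\alpha_2-\alpha_1.$$
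For each edge of the walk,
$$s_i=t_iu_i\ne0,\qquad s_{i+1}=\lambda_is_i+(-1)^i\delta.\tag{4}$$

In an (O3), we have $s_1=\delta\ne0$ and $s_4=0$. But (4) gives $s_4=-\delta P(e_1,e_2,e_3)$. So $P$ vanishes at the chosen values, and is therefore identically zero. By Lemma 7(1), $x_1$ and $x_4$ have the same label. They also lie over the same point, so they are equal, a contradiction.

**Step 3: the equations of an (O4).** An alternating cycle gives a *scheme* $(e_1,e_2,e_3,e_4)$ of arcs, in which $e_i$ and $e_{i+2}$ have the same color label. With indices modulo 4, put
$$\Lambda=\lambda_1\lambda_2\lambda_3\lambda_4,\qquad P_i=P(e_{i+1},e_{i+2},e_{i+3}),\qquad\tau_i=(-1)^{i-1}P_i/u_i.$$
Direct expansion gives
$$P_{i+1}+\lambda_iP_i=1-\Lambda.\tag{5}$$
So $(P_1,-P_2,P_3,-P_4,1-\Lambda)$ solves the four recurrences (4), viewed as linear equations in $(s_1,s_2,s_3,s_4,\delta)$.

By Lemma 7(1), two consecutive $P_i$ cannot both be identically zero. So some $P_i$ has a nonzero value. Iterating (4) gives
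$$(1-\Lambda)s_i=(-1)^{i-1}P_i\delta.$$
Thus $s_i$ determines $\delta$, and then all the other unknowns. The solution space is therefore one-dimensional.

It follows that every $P_i$ is nonzero and that $t_i/t_j=\tau_i/\tau_j$. Since the $t_i$ lie in $H$,
$$\psi(\tau_1)=\psi(\tau_2)=\psi(\tau_3)=\psi(\tau_4).\tag{6}$$

We also record a restriction:

$(*)$ If $e_1,e_3$ belong to one starter, then $\tau_1\ne\tau_3$.

Otherwise their affine maps would have the same multiplier and would agree at the position of the color. Two edges of the obstruction would then lie in one block.

**Step 4: schemes with repeated starters.** Suppose the scheme of an (O4) uses $\nu\le3$ starters. We claim that some rational function $\tau_i/\tau_j$ has one of these properties:

- **(I)** it is nonconstant and involves only one starter;
- **(II)** $\nu\in\{2,3\}$, and it has an irreducible factor of level $\nu$ with nonzero exponent.

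*The case $\nu=1$.* If some arc has a principal color, rotate the scheme so that it is $e_1$. Otherwise all four arcs have secondary colors. In either case, the color position $c$ of $e_1$ and $e_3$ is not an end of $e_2$. By (5),
$$\tau_3u_3-\tau_1v_1=\tau_2(v_2-u_2).$$
If all quotients were constant, we could divide by $\tau_1$ and compare coefficients of $z_c$. This gives $\tau_1=\tau_3$, contrary to $(*)$. So (I) holds.

*The case $\nu=3$.* If $e_i$ shares its starter with another arc, then $P_i$ has a factor of level 3. If $e_j$ is lone, then $P_j$ has none. So (II) holds.

*The case $\nu=2$ with a lone arc.* Say $e_1$ is lone. Then $P_1$ has no factor of level 2, while $P_4$ has one by Lemma 7(3). So (II) holds.

*The case $\nu=2$ with two arcs in each starter.* Call arcs in the same starter *partners*, and suppose (II) fails. By Lemma 7(3), either no $P_i$ has a factor of level 2, or all four have the same such factor $f$.

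In the first situation, $e_3=\bar e_1$ and $e_4=\bar e_2$. Then $P_3/P_1=\lambda_1\lambda_2$ and $u_3=v_1$. So $\tau_3/\tau_1=\lambda_2$, and (I) holds.

In the second situation, the lone arc in $P_i$ is the partner of $e_i$. Hence $f$ is linear in the variables of each starter, and partners have the same variable triple. So partners are equal or reverse.

- Suppose $e_1,e_3$ are partners. Every $P_i$ has a factor of level 2, so $e_1=e_3$ and $e_2=e_4$. Then $\tau_1=\tau_3$, contrary to $(*)$.
- Otherwise, after rotation, $e_1,e_2$ are partners. Linearity of $f$ forces $e_2=\bar e_1$ and $e_4=\bar e_3$. Then $\Lambda=1$, so $\delta=0$. The two colors have the same point and the same label, a contradiction.

This proves the claim.

**Step 5: prescribing $\psi$.** We make (6) fail for every scheme that has all $P_i$ nonzero and that satisfies (I), satisfies (II), or uses four starters. By Steps 3 and 4, this excludes (O4).

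For a level-1 factor $f$ in the variables of $B=(T,\kappa)$, prescribe
$$\psi(f)=\kappa\deg f+\theta_f,$$
where $\theta_f$ depends on the form of $f$ but not on $B$. This is consistent with (1).

A quotient as in (I) is homogeneous of degree zero. Its $\psi$-value is therefore an affine function of the $\theta_f$ that does not involve $\kappa$. The coefficients are bounded integers, not all zero, and only $O(1)$ such functions arise. As $\ell$ is a large prime, we can choose the $\theta_f$ so that all of them are nonzero.

For each set $J$ of two or three starters, let $\omega_J$ be the vector of $\psi$-values of the factors involving exactly the starters in $J$. Only $O(1)$ schemes have starter set $J$. Once the lower levels are fixed, each such scheme satisfying (II) is excluded by keeping $\omega_J$ off one affine hyperplane. For large $\ell$, at least half of all vectors $\omega_J$ are therefore allowed.

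Fix an allowed vector for every pair $J$. Then choose an allowed vector for every triple $J$, uniformly and independently at random.

Consider a scheme with four different starters. By Lemma 7(2), each $\psi(\tau_i)$ is a fixed constant plus one coordinate of $\omega_{J_i}$, where the four triples $J_i$ are different. These four values are independent, and each takes any given value with probability at most $2/\ell$. So (6) has probability at most $8/\ell^3$.

This event shares a random vector with only $O(\ell)$ other such events. For large $\ell$, the local lemma gives a choice for which none occurs.

Finally, prescribe $\chi_0$ by (1) on the differences and arbitrarily on the other factors, and apply Lemma 5. The resulting frame is good. This works for every large prime $q\equiv m+1\pmod{2m}$, and there are infinitely many such primes. ∎

## 5. Removing obstructions

Fix a prime $q>32$ and a frame $\mathcal W_q$ from Proposition 4.

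**Proposition 8.** Let $\mathcal D$ be any frame of order $N$ with good subframes $F_1,F_2$ on disjoint point sets. For every large $d$, there is a good frame of order $Nq^d$ containing disjoint copies of $F_1,F_2$.

For $\xi=(\xi',\xi'')\in\mathbb F_q^2$, define the pairwise independent linear forms
$$L_0(\xi)=\xi',\qquad L_r(\xi)=2^r\xi'+\xi''\quad(1\le r\le4).$$

A *lift* of a frame $\mathcal D$ on $X$ is constructed on $X\times\mathbb F_q$ as follows. Put a copy of $\mathcal W_q$ on each *fiber* $\{p\}\times\mathbb F_q$. For each block $B$ of $\mathcal D$, with points $p_r$, choose affine bijections $\phi_{B,r}$ of $\mathbb F_q$. For every $\xi\in\mathbb F_q^2$, take the block with the same labels as $B$ on the points
$$\bigl(p_r,\ \phi_{B,r}(L_r(\xi))\bigr).$$
Pairwise independence shows that the result is a frame.

Call the edges of the copies of $\mathcal W_q$ *vertical*. Every other edge has its support in three different fibers and projects to an edge of $\mathcal D$. Write $[x]$ for the new coordinate of the point under a vertex or color $x$.

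**Lemma 9.** Every (O2) or (O3) in a lift has no vertical edge and projects to an obstruction of the same kind in $\mathcal D$. If $\mathcal D$ has no (O3), the same holds for (O4).

*Proof.* The edges of an (O2) are not vertical, since $\mathcal W_q$ is good. Their projections are different, because different lifts of a block share at most one point.

Next consider an (O3), or an (O4) with a vertical edge $x_4x_1$. In both cases we have a walk $x_1x_2x_3x_4$ colored $\beta,\alpha,\beta$, with $x_1,x_4,\alpha$ in one fiber. If $\beta$ were in that fiber too, the obstruction would lie in $\mathcal W_q$. So it is not, and none of the three edges of the walk is vertical.

If $x_1,x_4$ have different projections, the walk projects to an (O3). This always happens when the walk is itself an (O3), since $x_1,x_4$ then have different labels.

Suppose instead that their projections agree. By Lemma 2, the projected walk lies in one block. That block has a color and a vertex over the same point. So the type is C, and $x_1,x_4,\alpha$ have position 1. Reversing the walk if necessary, assume that $x_2,x_3$ have positions $2,3$. The parameters $\xi_1,\xi_2,\xi_3$ of the three lifted blocks satisfy
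$$L_2(\xi_1-\xi_2)=L_3(\xi_3-\xi_2)=L_0(\xi_1-\xi_3)=0.$$
So $\xi_1-\xi_2=t(1,-4)$ and $\xi_3-\xi_2=t(1,-8)$ for some $t$. Applying $L_1$ gives
$$[x_4]-[\alpha]=3([x_1]-[\alpha]).$$
By Proposition 4, this is impossible for the vertical edge $x_4x_1$.

It remains to consider an (O4) with no vertical edge. If its projected edges lie in four different blocks, they form an (O4): an identification of the two colors, or of opposite vertices, would put two consecutive edges in one block.

Otherwise, by Lemma 2, all projected edges lie in one block. Let $\xi_i$ be the parameter of the edge $x_ix_{i+1}$, and let $r_i$ be the position of $x_i$. Then
$$L_{r_i}(\xi_i-\xi_{i-1})=0\qquad(i\in\mathbb Z_4).\tag{7}$$

Suppose one color is secondary. Then the $r_i$ alternate between 2 and 3, so both colors have the same projection. By (7), both $L_2$ and $L_3$ vanish on $\xi_1-\xi_2+\xi_3-\xi_4$, so this vector is zero. Opposite edges have equal colors, so applying $L_1$ gives $2L_1(\xi_1)=2L_1(\xi_2)$. The two colors are then equal, a contradiction.

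Suppose both colors are principal. Then $\xi_1'=\xi_3'\ne\xi_2'=\xi_4'$. Summing (7) gives
$$2^{r_1}+2^{r_3}=2^{r_2}+2^{r_4}.$$
As $q>32$, this holds in the integers. Hence $\{r_1,r_3\}=\{r_2,r_4\}$, although adjacent vertices have different positions. This is again a contradiction. ∎

*Proof of Proposition 8.* Any three of the forms $L_r$ satisfy a linear relation whose coefficients are all nonzero. By choosing the maps $\phi_{B,r}$, we can therefore impose any one affine equation with three nonzero coefficients on the new coordinates of the support of a given edge of $B$. If the equation is homogeneous, the maps can be chosen linear.

Given an obstruction $\sigma$ in $\mathcal D$, assign expressions to its edges as follows.

- For (O2), use the sum of the three coordinates for one edge, and its negative for the other.
- For (O3), write $w$ for the common coordinate of $x_1,x_4,\alpha$, and use
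$$w+[x_2]+[\beta],\qquad-2w-[x_2]-[x_3],\qquad w+[x_3]-[\beta].$$
- For (O4), use
$$[x_1]+[x_2]+[\alpha],\quad-[x_2]-[x_3]+[\beta],\quad[x_3]+[x_4]-[\alpha],\quad-[x_4]-[x_1]-[\beta].$$

In each case the expressions sum to zero. Some block of $\sigma$ lies outside $F_1\cup F_2$, since these subframes are good and disjoint. Set the expression for that block equal to 1, and the others equal to 0. The blocks of $\sigma$ are different, so these equations can be imposed simultaneously. Use identity maps on all other blocks.

No obstruction of the same kind in this lift projects to $\sigma$, since its equations would sum to $0=1$. The maps on $F_1\cup F_2$ can be taken linear, so the points with new coordinate zero carry disjoint copies of $F_1,F_2$.

List all obstructions $\sigma_1,\dots,\sigma_s$ of kinds (O2) and (O3) in $\mathcal D$, and perform $s$ successive lifts. At step $i$, every block descended from a block of $\mathcal D$ uses the maps chosen for that ancestor and $\sigma_i$. All other blocks use identity maps.

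By Lemma 9, an (O2) or (O3) in the final frame would project through every stage to some $\sigma_i$. Step $i$ makes this impossible. So the final frame has no (O2) or (O3).

Now repeat the procedure, starting from this frame and its list of (O4) obstructions. By Lemma 9, no (O2) or (O3) reappears, and every (O4) is removed. Further lifts with identity maps preserve goodness and the two subframes. ∎

## 6. All large admissible orders

### 6.1. Examples in every admissible residue class

**Lemma 10.** There is a finite set $\mathcal K$ of orders of frames, not necessarily good, such that $\gcd\{k-1:k\in\mathcal K\}=a$, and $\gcd\{k(k-1):k\in\mathcal K\}$ equals $6,4,2$ in types T, S, C, respectively.

*Proof.* In type T, take the classical Kirkman triple systems on 9 and 15 vertices, colored by parallel classes. Fix a vertex $\infty$. Each triple through $\infty$ defines a point, carrying its other two vertices and its color. The remaining triples form frames of orders 4 and 7. Take $\mathcal K=\{4,7\}$.

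In type S, use (2) with two large primes $p,p'\equiv5\pmod8$ such that $p'\equiv2\pmod{p(p-1)/4}$.

A frame of type T gives a frame of type C of the same order, as follows. Identify $\mathbb Z_6$ with $\mathbb Z_2\times\mathbb Z_3$, and replace every vertex and color by three copies. Replace each block $(\alpha;x_0,x_1,x_2)$ by the nine blocks
$$\bigl((\alpha,i);\ (x_i,t),\ (x_{i+1},t+1),\ (x_{i+2},t+1)\bigr),\qquad i,t\in\mathbb Z_3.$$
These cover every pair of copies of an originally covered pair exactly once. The three copies of $x_i$ share a secondary color, and this color is paired once with every copy of $x_{i+1}$ and $x_{i+2}$. So the result is a frame.

In type C we may therefore take $\mathcal K=\{4,7,p\}$, where $p\equiv5\pmod{24}$ is a large prime supplied by (2). ∎

**Corollary 11.** Let $F$ be a good frame of order $h\ge2$. Let $M$ be a positive multiple of $a$, and let $\rho\equiv1\pmod a$. There are good frames of arbitrarily large order congruent to $\rho$ modulo $M$ that contain two disjoint copies of $F$.

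*Proof.* Apply Theorem B to the graphs
$$K_h\sqcup K_h\qquad\text{and}\qquad K_h\sqcup K_h\sqcup K_k\quad(k\in\mathcal K).$$
By Lemma 10, every $N\equiv1\pmod a$ satisfies the divisibility conditions. Choose a large $N\equiv\rho\pmod M$. Put a frame on each clique of the decomposition, using $F$ on the copies of $K_h$. This gives a frame of order $N$ containing two disjoint copies of $F$.

Apply Proposition 8 with a prime $q\nmid M$ from Proposition 4, and a large $d$ such that $q^d\equiv1\pmod M$. ∎

### 6.2. Gluing good frames

**Lemma 12.** Take a Steiner system with no Pasch configuration. Replace its points $z$ by disjoint sets $X_z$, each carrying a good frame $F_z$; a singleton carries the empty frame. Suppose that for each line $L$ there is a good frame $\mathcal D_L$ on $\bigcup_{z\in L}X_z$ containing every $F_z$ with $z\in L$. Then the union of the $\mathcal D_L$ is a good frame.

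*Proof.* The union is clearly a frame. Call the sets $X_z$ *groups*. The support of an edge lies either in one group or in three different groups on a line. Since each $\mathcal D_L$ is a good subframe, it suffices to show that all supports of an obstruction lie over one line. For (O2) this is immediate.

An (O3), or an (O4) with an edge inside a group, contains a walk $x_1x_2x_3x_4$ colored $\beta,\alpha,\beta$, with $x_1,x_4,\alpha$ in one group. If $\beta$ is in that group, the whole obstruction lies there. Otherwise, the line through the groups of $\alpha$ and $\beta$ also contains the groups of $x_2$ and $x_3$.

For any other (O4), its edges determine four lines. If two of them coincide, that line contains the groups of at least five of $x_1,x_2,x_3,x_4,\alpha,\beta$. It then contains two groups from every support, so all four lines coincide.

Suppose the four lines are different. Objects in a common support lie in different groups. The remaining pairs are $\{x_1,x_3\}$, $\{x_2,x_4\}$ and $\{\alpha,\beta\}$. If one of these pairs lay in a single group, two consecutive lines would share two points. Thus all six groups are distinct, and the lines form a Pasch configuration, a contradiction. ∎

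### 6.3. Proof of Theorem 3

Fix $\mathcal W_q$ and put $M=q(q-1)$. Then $M$ is even and divisible by $a$. By Theorem C and Lemma 12 with singleton groups, good frames exist for all large orders congruent to 1 modulo $M$.

By Corollary 11, there is a good frame $F$ of order $h\equiv1+a\pmod{aM}$. Write $h-1=ab$. Then $b\equiv1\pmod M$, so $b$ is odd and coprime to $M$.

Call an integer $K$ *$j$-usable* if there is a good frame of order $K+j(h-1)$ containing $j$ disjoint copies of $F$. This is what Lemma 12 requires for a line of size $K$ on which $j$ groups carry $F$ and the others are singletons.

By Corollary 11, we can choose a large 1-usable $K$ with
$$K\equiv1\pmod M,\qquad K\equiv2\pmod b.$$
It is also 0-usable. Apply Theorem C and Lemma 12, placing $F$ on at most one group. This shows that every large integer congruent to 1 modulo $K(K-1)$ is both 0-usable and 1-usable.

Since $\gcd(b,K(K-1))=1$, Corollary 11 now gives a large 2-usable $K'$ with
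$$K'\equiv1\pmod{K(K-1)},\qquad K'\equiv2\pmod b.$$
Thus $K'$ is $j$-usable for $j=0,1,2$. Put $Q=K'(K'-1)$, and note that $\gcd(b,Q)=1$.

Let $N\equiv1\pmod a$ be sufficiently large. Choose $0\le t<Q$ with $tab\equiv N-1\pmod Q$. By Theorem C, there is an $S(2,K',N-tab)$ with no Pasch configuration. As $t$ is bounded, we can greedily choose $t$ of its points with no three on a line.

Replace these points by copies of $F$, and keep all other groups as singletons. Lemma 12 gives a good frame of order
$$N-tab+t(h-1)=N.$$
This proves Theorem 3, and hence Theorem 1. ∎

## References

1. M. Axenovich, Z. Füredi and D. Mubayi, On generalized Ramsey theory: the bipartite case, *J. Combin. Theory Ser. B* 79 (2000), 66–86.
2. D. Bal and P. Bennett, Edge-coloring $K_{n,n}$ with no 2-colored $C_{2k}$, arXiv:2507.13329.
3. D. Bal, P. Bennett, E. Heath and S. Zerbib, Generalized Ramsey numbers of cycles, paths, and hypergraphs, arXiv preprint, 2024.
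4. P. Bennett, R. Cushman, A. Dudek and P. Prałat, The Erdős–Gyárfás function $f(n,4,5)=\frac56n+o(n)$ — so Gyárfás was right, *J. Combin. Theory Ser. B* 169 (2024).
5. M. Buratti and A. Pasotti, Combinatorial designs and the theorem of Weil on multiplicative character sums, *Finite Fields Appl.* 15 (2009).
6. M. Delcourt and L. Postle, Proof of the high girth existence conjecture via refined absorption, arXiv:2402.17856.
7. P. Erdős and A. Gyárfás, A variant of the classical Ramsey problem, *Combinatorica* 17 (1997), 459–467.
8. F. Joos and D. Mubayi, Ramsey theory constructions from hypergraph matchings, arXiv:2208.12563.
9. F. Joos, D. Mubayi and Z. Smith, Conflict-free hypergraph matchings and coverings, arXiv:2407.18144.
10. E. R. Lamken and R. M. Wilson, Decompositions of edge-colored complete graphs, *J. Combin. Theory Ser. A* 89 (2000), 149–200.
11. A. Lane and N. Morrison, Generalized Ramsey numbers via conflict-free hypergraph matchings, arXiv preprint, 2024.
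12. R. Lidl and H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press, 1997.
13. D. R. Stinson, Frames for Kirkman triple systems, *Discrete Math.* 65 (1987), 289–300.
14. R. M. Wilson, Cyclotomy and difference families in elementary abelian groups, *J. Number Theory* 4 (1972), 17–47.
15. R. M. Wilson, An existence theory for pairwise balanced designs I–III, *J. Combin. Theory Ser. A* 13 (1972) and 18 (1975).
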